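\documentclass[letterpaper]{amsart}

\usepackage{amssymb,bm,hyperref}

\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof for imprimitive $Q$-polynomial schemes]{A short proof of the classification of imprimitive $Q$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An imprimitive $Q$-polynomial association scheme whose first multiplicity exceeds two is $Q$-bipartite or $Q$-antipodal.
Suzuki (1998) proved this apart from two families of parameters, with four and six classes, which were later excluded by Cerzo and Suzuki (2009) and by Tanaka and Tanaka (2011).
We give a short proof of the whole theorem that relies on none of these three papers.
In particular, we exclude the family with six classes by summing two polynomials over the fibres, without computing the eigenmatrix or any intersection number.
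\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\emph{Cometric} (or $Q$-\emph{polynomial}) association schemes were introduced by Delsarte \cite{Delsarte1973} as a setting for design theory.
Their definition is obtained from that of distance-regular graphs by exchanging ordinary and entrywise multiplication of matrices.
Surveys and examples can be found in \cite{DKT2016EJC,DMM2013JCTA,MMW2007JAC}.

Arguments about paths in a graph do not survive this exchange, and so an easy fact about distance-regular graphs may have a difficult dual.
The unimodality of the valencies is one such fact; its dual was proved only recently, by Greaves and Zhu \cite{GZ2026pre}, using quantum entropy.
Another is that an imprimitive distance-regular graph of valency at least three is bipartite or antipodal \cite[Theorem 4.2.1]{BCN1989B}.
The dual of this statement took three papers.
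Suzuki \cite{Suzuki1998JACa} used matrix identities arising from vanishing Krein parameters to reduce it to two exceptional families.
Cerzo and Suzuki \cite{CS2009EJC} excluded the family with four classes through the integrality of the eigenvalues.
Tanaka and Tanaka \cite{TT2011EJC} excluded the family with six classes by computing its second eigenmatrix, deriving a formula for one intersection number, and estimating that number.

Here we prove the full statement (Theorem \ref{main}) from the basic properties of the Bose--Mesner algebra.
The idea is as follows.
Let $t$ be the least positive index for which the $t$th eigenspace consists of functions constant on the fibres.
Embed the scheme in its first eigenspace.
The inner products of a point with the points of a fibre are then roots of a polynomial of degree $t$.
If all $t$ roots occur for a suitable point and fibre, then a logarithmic derivative shows that each occurs exactly once, so that the fibres have only $t$ points.
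This leads to the $Q$-bipartite schemes, while the remaining possibility leads to the $Q$-antipodal schemes.

We fix notation in \S\ref{sec: schemes} and state the theorem in \S\ref{sec: cometric}.
The two main lemmas are in \S\ref{sec: full}, the two possibilities just mentioned are examined in \S\ref{sec: alternatives}, and the proof is assembled in \S\ref{sec: proof}.
A reader who wants only the nonexistence of the family with six classes may skip \S\ref{sec: alternatives}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Association schemes}\label{sec: schemes}

The material of this section and the next, up to Theorem \ref{Suzuki}, is standard; see \cite{BI1984B,BCN1989B}.

Throughout, $(X,\mathcal{R})$ is a symmetric association scheme with relations $R_0,\dots,R_d$ and adjacency matrices $A_0=I,A_1,\dots,A_d$.
Its \emph{Bose--Mesner algebra} $\bm{A}$ is the real span of the $A_i$, and its primitive idempotents are $E_0=\frac{1}{|X|}J,E_1,\dots,E_d$.
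We regard the column space $V_j$ of $E_j$ as a space of functions on $X$.
The $V_j$ are mutually orthogonal, and $m_j=\dim V_j$ is the $j$th \emph{multiplicity}.
Writing $\circ$ for the entrywise product, we define the \emph{Krein parameters} by
\begin{equation*}
	|X|\,E_i\circ E_j=\sum_{h=0}^d q_{ij}^hE_h .
\end{equation*}
They are nonnegative, and $m_hq_{ij}^h$ is symmetric in $i,j,h$.
Pointwise products of functions satisfy (cf.~\cite{CGS1978IM})
\begin{equation}\label{products}
	\phi\psi\in\sum_{h:\,q_{ij}^h\ne0}V_h \qquad (\phi\in V_i,\ \psi\in V_j).
\end{equation}
Indeed, $E_i\circ E_j=\sum(\phi\psi)(\phi\psi)^{\mathsf{T}}$, where $\phi$ and $\psi$ run through orthonormal bases of $V_i$ and $V_j$, so these products span the column space of $E_i\circ E_j$.

The scheme is \emph{imprimitive} if one of the graphs $(X,R_i)$ with $i\ne0$ is disconnected.
In that case we fix such a graph and call its components the \emph{fibres}.
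Let $E$ be the matrix that averages a function over each fibre.
It is the orthogonal projection onto the eigenspace of $A_i$ for the valency of the graph.
Hence $E\in\bm{A}$, and
\begin{equation*}
	E=\sum_{j\in\mathcal{J}}E_j
\end{equation*}
for some set $\mathcal{J}\supsetneq\{0\}$.
As $E$ has constant diagonal, the fibres have a common size $r\geqslant2$.
The functions in $V_j$ are constant on each fibre if $j\in\mathcal{J}$, and sum to zero on each fibre if $j\notin\mathcal{J}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Imprimitive cometric schemes}\label{sec: cometric}

Put $m=m_1$ and $\langle y,z\rangle=|X|(E_1)_{yz}$ for $y,z\in X$.
The value $x_i$ of $\langle y,z\rangle$ on $R_i$ is called a \emph{dual eigenvalue}.
The scheme is \emph{cometric}, for the given ordering of the $E_j$, if there are polynomials $v_j^*$ of degree $j$ with
\begin{equation*}
	|X|(E_j)_{yz}=v_j^*(\langle y,z\rangle) \qquad (0\leqslant j\leqslant d,\ y,z\in X).
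\end{equation*}
We assume this from now on.
Then $x_0=m,x_1,\dots,x_d$ are distinct, because the $E_j$ are linearly independent.
The squared distance between rows $y$ and $z$ of $E_j$ is $2(m_j-v_j^*(\langle y,z\rangle))/|X|$, so
\begin{equation}\label{rows}
	v_j^*(\langle y,z\rangle)\leqslant v_j^*(m)=m_j,\quad\text{with equality only if these rows agree.}
\end{equation}
In particular, $x_i<m$ for $i\ne0$.

The parameter $q_{ij}^h$ vanishes when one of $i,j,h$ exceeds the sum of the other two, and is nonzero when one of them equals that sum.
The numbers $c_i^*=q_{1,i-1}^i$, $a_i^*=q_{1i}^i$ and $b_i^*=q_{1,i+1}^i$ (with $c_0^*=b_d^*=0$) add up to $m$, and
\begin{equation}\label{recurrence}
	|X|\,E_1\circ E_j=b_{j-1}^*E_{j-1}+a_j^*E_j+c_{j+1}^*E_{j+1},
\end{equation}
where terms with an index out of range are omitted.
The \emph{Krein array} of the scheme is $\{b_0^*,\dots,b_{d-1}^*;c_1^*,\dots,c_d^*\}$.

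We quote Suzuki's result only to name the four cases; it will not be used.

\begin{thm}[\cite{Suzuki1998JACa}]\label{Suzuki}
Every imprimitive cometric scheme with $m>2$ satisfies one or more of these conditions:
\begin{enumerate}
\item It is $Q$-bipartite, that is, all the $a_i^*$ vanish.
\item It is $Q$-antipodal, that is, $b_i^*=c_{d-i}^*$ whenever $i\ne\lfloor d/2\rfloor$.
\item Its Krein array has the form $\{m,m-1,1,b_3^*;1,c_2^*,m-b_3^*,1\}$.
\item Its Krein array has the form $\{m,m-1,1,b_3^*,b_4^*,1;1,c_2^*,m-b_3^*,1,c_5^*,m\}$, and $a_2^*=a_4^*+a_5^*$.
\end{enumerate}
\end{thm}

Our goal is the following statement, which combines the main theorem of \cite{TT2011EJC} with that of \cite{CS2009EJC}.

\begin{thm}\label{main}
A cometric scheme with $m>2$ satisfies neither \textup{(iii)} nor \textup{(iv)}.
If it is imprimitive, then it is $Q$-bipartite or $Q$-antipodal.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
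\section{Discussions: full pairs}\label{sec: full}

In this section and the next, the scheme is cometric and imprimitive.
As in the usual proof for distance-regular graphs, and as in \cite{Suzuki1998JACa}, we consider the least positive element $t$ of $\mathcal{J}$.
Set
\begin{equation*}
	T=v_t^*.
\end{equation*}
We have $t\geqslant2$, since $\langle y,z\rangle\ne\langle y,y\rangle$ for $z\ne y$.

The matrices $E$ and $E_0$ agree on $V_0+\dots+V_{t-1}$.
Thus every fibre $F$ is a $(t-1)$-design in the sense of Delsarte \cite{Delsarte1973}:
\begin{equation}\label{design}
	\sum_{z\in F}\phi(z)=\frac{r}{|X|}\sum_{z\in X}\phi(z) \qquad (\phi\in V_0+\dots+V_{t-1}).
\end{equation}
Since $v_j^*(\langle y,\cdot\rangle)\in V_j$, it follows that for a polynomial $f$ of degree less than $t$ the sum
\begin{equation*}
	S(f)=\sum_{z\in F}f(\langle y,z\rangle)
\end{equation*}
depends on neither the point $y$ nor the fibre $F$.\footnote{For six classes, these are the three linear equations solved in \cite[\S5]{TT2011EJC}. The intersection number studied there is $n_i-1$ for one of the numbers $n_i$ in the proof of Lemma \ref{size}.}

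The function $T(\langle y,\cdot\rangle)$ lies in $V_t$, so it takes a constant value $\lambda(y,F)$ on $F$.
This value is $T(m)=m_t$ when $y\in F$.
The numbers $\langle y,z\rangle$ $(z\in F)$ are roots of $T-\lambda(y,F)$, so at most $t$ of them are distinct.\footnote{Such level sets are familiar from the polynomial mappings of Geronimo and Van Assche \cite{GV1988TAMS}, which suggested this point of view. We need nothing from that theory.}
Call the pair $(y,F)$ \emph{full} if exactly $t$ of them are distinct and $\lambda(y,F)\ne m_t$.

\begin{lem}\label{size}
If there is a full pair, then $r=t$.
\end{lem}

\begin{proof}
Let $(y,F)$ be full and put $\lambda=\lambda(y,F)$.
Let $\rho_1,\dots,\rho_t<m$ be the values of $\langle y,\cdot\rangle$ on $F$, and let $\rho_i$ be taken $n_i\geqslant1$ times.
Consider the polynomial
\begin{equation*}
	f(x)=\frac{T(m)-T(x)}{m-x}
\end{equation*}
of degree $t-1$.
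When we compute $S(f)$ on the fibre containing $y$, only the term $z=y$ survives, so $S(f)=f(m)=T'(m)$.
Computing $S(f)$ on $F$ instead gives the first equality in
\begin{equation*}
	\sum_{i=1}^t\frac{n_i}{m-\rho_i}=\frac{T'(m)}{T(m)-\lambda}=\sum_{i=1}^t\frac{1}{m-\rho_i}.
\end{equation*}
The second holds because the $\rho_i$ are all the roots of $T-\lambda$.
The denominators $m-\rho_i$ are positive, so every $n_i$ equals $1$, and $r=t$.
\end{proof}

\begin{lem}\label{two values}
If there is no full pair, then $T$ takes exactly two values at the dual eigenvalues.
Moreover, some polynomial of degree $t-1$ vanishes at every $x_i$ with $T(x_i)\ne m_t$.
\end{lem}

\begin{proof}
Fix $y\in X$.
Each $x_i$ is a value of $\langle y,\cdot\rangle$, so $\Lambda=\{T(x_0),\dots,T(x_d)\}$ is also the set of the numbers $\lambda(y,F)$.
Its largest element is $m_t$ by \eqref{rows}, and $|\Lambda|\geqslant2$ because $0<\deg T\leqslant d$.
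Let $\lambda=\lambda(y,F)$ be the second largest element.
As $(y,F)$ is not full, there is a polynomial $f$ of degree exactly $t-1$ such that $f(\langle y,\cdot\rangle)$ vanishes on $F$.
Divide $f^2$ by $T$, say $f^2=gT+p$, where $g$ and $p$ have degree less than $t$.
Then, for every fibre $F'$,
\begin{equation}\label{affine}
	\sum_{z\in F'}f(\langle y,z\rangle)^2=\ell(\lambda(y,F')), \qquad\text{where } \ell(x)=S(g)x+S(p).
\end{equation}
So the affine function $\ell$ is nonnegative on $\Lambda$ and vanishes at $\lambda$.
It is not identically zero, since $f$ cannot vanish at all $d+1$ dual eigenvalues.
Therefore $\lambda$ is an extreme element of $\Lambda$, which means that $\Lambda=\{\lambda,m_t\}$.
Finally, \eqref{affine} shows that $f(x_i)=0$ whenever $T(x_i)=\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussions: the two alternatives}\label{sec: alternatives}

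We first assume that a full pair exists.\footnote{Conversely to the case $t=2$ below, the dual bipartite classes of a $Q$-bipartite scheme are known to have size two; see \cite{MMW2007JAC}.}

\begin{lem}\label{bipartite}
If there is a full pair, then the scheme is $Q$-bipartite or $m\leqslant2$.
\end{lem}

\begin{proof}
By Lemma \ref{size} we have $r=t$.
Suppose $t=2$.
A function in $V_i$ takes equal values at the two points of each fibre if $i\in\mathcal{J}$, and opposite values otherwise.
Either way, the columns of $E_i\circ E_i$ are constant on the fibres, and so are annihilated by $E_1$.
Hence $q_{ii}^1=0$, that is, $a_i^*=0$, for every $i$.

Suppose $t\geqslant3$, and let $(y,F)$ be full.
The functions $\psi_j=v_j^*(\langle y,\cdot\rangle)\in V_j$ $(0\leqslant j<t)$ are linearly independent on $F$, since $\langle y,\cdot\rangle$ takes $t$ values there.
For $\phi\in V_1$ and $j\leqslant t-2$, the products $\phi^2$ and $\phi\psi_j$ lie in $V_0+\dots+V_{t-1}$ by \eqref{products}, so \eqref{design} applies to them.
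It shows that restriction to $F$ is injective on $V_1$, and that the image is orthogonal to the restrictions of the $t-2$ functions $\psi_j$ with $j\leqslant t-2$, $j\ne1$.
Hence $m+(t-2)\leqslant|F|=t$.
\end{proof}

For the other alternative, let $\bm{N}$ be the span of those $A_i$ for which $T(x_i)=m_t$.
This space contains $E$ and is closed under entrywise multiplication by elements of $\bm{A}$.
The next lemma is a form of a known fact about the idempotents of a subscheme (cf.~\cite[Theorem II.9.9]{BI1984B}, \cite[\S2.3]{DMM2013JCTA}).

\begin{lem}\label{coefficients}
If $M=\sum_{j=0}^df_jE_j$ belongs to $\bm{N}$, then $f_j=f_h$ whenever $q_{tj}^h\ne0$.
\end{lem}

\begin{proof}
By \eqref{rows}, rows $y$ and $z$ of $E_t$ agree whenever $M_{yz}\ne0$.
Therefore
\begin{equation*}
	M(E_t\circ E_j)=E_t\circ(ME_j)=f_j\,E_t\circ E_j.
\end{equation*}
Now compare the coefficients of $E_h$.
\end{proof}

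\begin{lem}\label{antipodal}
If there is no full pair, then $t=d$ and the scheme is $Q$-antipodal.
\end{lem}

\begin{proof}
Write the polynomial of Lemma \ref{two values} as $f=\sum_{j=0}^df_jv_j^*$, so that $f_{t-1}\ne0$ and $f_j=0$ for $j\geqslant t$.
The matrix $\sum_jf_jE_j$ has entries $f(\langle y,z\rangle)/|X|$, and so belongs to $\bm{N}$.
If $t<d$, then $q_{t1}^{t-1}$ and $q_{t1}^{t+1}$ are both nonzero, and Lemma \ref{coefficients} gives the contradiction $f_{t-1}=f_1=f_{t+1}=0$.
Thus $t=d$ and $E=E_0+E_d$.

Since $q_{dj}^{d-j}\ne0$, Lemma \ref{coefficients} shows that $E_j$ and $E_{d-j}$ have equal coefficients in every element of $\bm{N}$.
For $j\leqslant d/2$, this symmetry forces the element
\begin{equation*}
	|X|\,E\circ E_j=E_j+\sum_{h\geqslant d-j}q_{dj}^hE_h
\end{equation*}
of $\bm{N}$ to be a positive multiple of $E_j+E_{d-j}$.
Hence $E_j+E_{d-j}\in\bm{N}$ for all $j$.

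Now let $0\leqslant i<d$ and $i\ne\lfloor d/2\rfloor$, and let $M=\sum_{j\in\{i+1,\,d-i-1\}}E_j\in\bm{N}$.
As $d\notin\{2i,2i+1\}$, none of $E_{i-1},E_i,E_{d-i},E_{d-i+1}$ occurs in $M$.
By \eqref{recurrence}, the coefficients of $E_i$ and $E_{d-i}$ in $|X|\,E_1\circ M\in\bm{N}$ are therefore $b_i^*$ and $c_{d-i}^*$, and these must be equal.
For $i=d$ both numbers are zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}\label{sec: proof}

Let $m>2$.
The second assertion of the theorem follows at once from Lemmas \ref{bipartite} and \ref{antipodal}.

Suppose that (iv) holds, and put $M=E_0+E_3+E_6$.
The Krein array gives $b_2^*=c_4^*=b_5^*=1$ and $a_3^*=a_6^*=0$, so by \eqref{recurrence},
\begin{equation*}
	|X|\,E_1\circ M=E_1+(E_2+E_4)+E_5=I-M.
\end{equation*}
In terms of entries, $(\langle y,z\rangle+1)M_{yz}=\delta_{yz}$.
Since $M$ has row sums $1$, it follows that $M=\frac{1}{m+1}I+\gamma A_i$, where $x_i=-1$ and $\gamma\ne0$.
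So $M$ is the projection onto the eigenspace of $A_i$ for its valency.
In other words, the scheme is imprimitive, and with the components of $(X,R_i)$ as fibres we have
\begin{equation*}
	E=M,\qquad t=3,\qquad r=m+1.
\end{equation*}
The cubic $T$ takes at least three values at the seven dual eigenvalues, so there is a full pair by Lemma \ref{two values}.
Lemma \ref{size} now gives $m+1=3$, a contradiction.

If (iii) holds, then $M=E_0+E_3$ satisfies $|X|\,E_1\circ M=E_1+E_2+E_4=I-M$, and we obtain $t=3$ and $r=m+1$ in the same way.
Since $t<d=4$, there is a full pair by Lemma \ref{antipodal}, and Lemma \ref{size} again gives $m+1=3$.
This proves Theorem \ref{main}.\footnote{The value $m=2$ does occur: the $9$-gon satisfies (iii), and the $12$-gon satisfies (iv).}

\begin{thebibliography}{99}

\bibitem{BI1984B}
E. Bannai and T. Ito,
Algebraic combinatorics I: Association schemes,
Benjamin/Cummings, Menlo Park, CA, 1984.

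\bibitem{BCN1989B}
A. E. Brouwer, A. M. Cohen and A. Neumaier,
Distance-regular graphs,
Springer-Verlag, Berlin, 1989.

\bibitem{CGS1978IM}
P. J. Cameron, J. M. Goethals and J. J. Seidel,
The Krein condition, spherical designs, Norton algebras and permutation groups,
Indag. Math. 40 (1978) 196--206.

\bibitem{CS2009EJC}
D. R. Cerzo and H. Suzuki,
Non-existence of imprimitive $Q$-polynomial schemes of exceptional type with $d=4$,
European J. Combin. 30 (2009) 674--681.

\bibitem{DKT2016EJC}
E. R. van Dam, J. H. Koolen and H. Tanaka,
Distance-regular graphs,
Electron. J. Combin. (2016) \#DS22;
arXiv:\href{http://arxiv.org/abs/1410.6294}{1410.6294}.

\bibitem{DMM2013JCTA}
E. R. van Dam, W. J. Martin and M. Muzychuk,
Uniformity in association schemes and coherent configurations: cometric $Q$-antipodal schemes and linked systems,
J. Combin. Theory Ser. A 120 (2013) 1401--1439;
arXiv:\href{http://arxiv.org/abs/1001.4928}{1001.4928}.

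\bibitem{Delsarte1973}
P. Delsarte,
An algebraic approach to the association schemes of coding theory,
Philips Res. Rep. Suppl. No. 10 (1973).

\bibitem{GV1988TAMS}
J. S. Geronimo and W. Van Assche,
Orthogonal polynomials on several intervals via a polynomial mapping,
Trans. Amer. Math. Soc. 308 (1988) 559--581.

\bibitem{GZ2026pre}
G. Greaves and H. Zhu,
Quantum entropy and the Bannai--Ito multiplicity conjecture,
preprint;
arXiv:\href{http://arxiv.org/abs/2609.12573}{2609.12573}.

\bibitem{MMW2007JAC}
W. J. Martin, M. Muzychuk and J. Williford,
Imprimitive cometric association schemes: Constructions and analysis,
J. Algebraic Combin. 25 (2007) 399--415.

\bibitem{Suzuki1998JACa}
H. Suzuki,
Imprimitive $Q$-polynomial association schemes,
J. Algebraic Combin. 7 (1998) 165--180.

\bibitem{TT2011EJC}
H. Tanaka and R. Tanaka,
Nonexistence of exceptional imprimitive $Q$-polynomial association schemes with six classes,
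European J. Combin. 32 (2011) 155--161;
arXiv:\href{http://arxiv.org/abs/1005.3598}{1005.3598}.

\end{thebibliography}
\end{document}
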